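# On the existence of the chirally broken phase of the massless Thirring model with a sharp momentum cut-off

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the exact ground states of the massless Thirring model in 1+1 dimensions with a sharp cut-off on the fermion momenta. Faber and Ivanov found a chirally broken phase of this model in the BCS approximation. We prove, without approximation, that at every sufficiently large coupling $g$ all ground states have chiral long-range order in the infinite-volume limit. The fermion condensate survives the removal of the fermion mass, and its ratio to the BCS value tends to one as $g\to\infty$. The proof rests on a rigidity inequality valid for all $g>0$: a twist of the chiral phase over a distance $\ell$ costs an energy of order at least $\ell^{-1/2}$. The sine-Gordon model would give $\ell^{-1}$. Thus the broken phase exists, but it is stiffer than a sine-Gordon field with any finite coupling.

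## 1 Introduction

The Thirring model [1] describes a two-component Dirac field with the Lagrangian

$$
\mathcal L=\bar\psi(i\gamma^\mu\partial_\mu-m)\psi-\tfrac12 g\,\bar\psi\gamma^\mu\psi\,\bar\psi\gamma_\mu\psi . \tag{1.1}
$$

At $m=0$ it is invariant under chiral rotations $\psi\to e^{i\alpha\gamma^5}\psi$. In the solutions of Klaiber and of Mattis and Lieb [2] this symmetry is unbroken, in agreement with Coleman's theorem [3]. The equivalence with the sine-Gordon (SG) model [4], including its rigorous versions [5], refers to this symmetric phase.

Faber and Ivanov [6] proposed that the model with an ultraviolet cut-off $\Lambda$ prefers a chirally broken phase with a vacuum of BCS type. For a cut-off on the spatial momentum, their BCS gap equation gives

$$
M=\frac{\Lambda}{\sinh(\pi/g)},\qquad \langle\bar\psi\psi\rangle_{\rm BCS}=-\frac Mg . \tag{1.2}
$$

They bosonized this phase to an SG model with $8\pi/\beta^2=1-e^{-2\pi/g}$. Their argument, like the related one in [7], is a mean-field argument. The phase fluctuations average their condensate to zero, and they recover it by a choice of infrared regularization. This leaves open whether the exact ground state is ordered.

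The closest evidence is numerical. Wang, Assaad and Ulybyshev [8] observed long-range order at strong coupling in the lattice Thirring model with the non-local SLAC derivative [9]. They traced it to an induced $1/r^2$ exchange, which can order a spin chain [10].

Rigorous results on chiral symmetry breaking concern a discrete symmetry with many flavours [11], or higher dimensions [12]. For local chains, $U(1)$ breaking has been found in frustration-free models [13] and at tuned critical points [14]. We know of no proof for the Thirring model in 1+1 dimensions.

Our aim is to give such a proof for the Hamiltonian of Section 6.2 of [6], with one flavour, a contact interaction and the cut-off $|k|<\Lambda$. We choose units with $\Lambda=\pi$ and a ring of integer length $L$. The upper component of $\psi$ is

$$
a(x)=L^{-1/2}\sum_k a_ke^{ikx},\qquad k=\frac{2\pi j}{L},\quad j=-\tfrac{L-1}2,\dots,\tfrac{L-1}2,
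$$

and the lower component $b(x)$ has the same expansion. Put $n_a=a^\dagger a$, $n_b=b^\dagger b$ and $q=n_a+n_b-1$. The normal-ordered interaction is $2g(n_a-\frac12)(n_b-\frac12)=g(q^2-\frac12)$. Up to a constant, therefore,

$$
H=K+g\int_0^L q(x)^2dx,\qquad K=\sum_k k\,(a_k^\dagger a_k-b_k^\dagger b_k). \tag{1.3}
$$

Let $E_0$ be its lowest eigenvalue. With $S^\alpha=\frac12\psi^\dagger\sigma_\alpha\psi$ we have $\bar\psi\psi=2S^1$, and the chiral order parameter is $\Delta(x)=b^\dagger a=S^1-iS^2$. For a finite set $B$ of points we write $O_B=\sum_{x\in B}O(x)$. Define

$$
\Sigma(g)^2=\liminf_{L\to\infty}\ \min_\Psi\ \frac4{L^2}\Big\|\int_0^L\Delta(x)\,dx\;\Psi\Big\|^2,\qquad \Sigma(g)\ge0, \tag{1.4}
$$

where the minimum is over normalized ground states. We prove three statements.

**(I) Long-range order.** *One has $\Sigma(g)\to1$ as $g\to\infty$. In particular there is a finite $g_0$ such that $\Sigma(g)>0$ for all $g\ge g_0$.*

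**(II) Fermion condensate.** *For every $g>0$ and $m>0$, the volume average of $\bar\psi\psi$ in any ground state of $H+m\int\bar\psi\psi\,dx$ satisfies*

$$
-1\le\liminf_{L\to\infty}\langle\bar\psi\psi\rangle\le\limsup_{L\to\infty}\langle\bar\psi\psi\rangle\le-\Sigma(g). \tag{1.5}
$$

In physical units the bounds are multiplied by $\Lambda/\pi$. They do not depend on $m$, and $M/g\to\Lambda/\pi$ in (1.2). Hence the spontaneous condensate agrees with the BCS value as $g\to\infty$.

**(III) Rigidity of the phase.** *Let $B,B'$ be intervals of integers inside a common interval of $\ell\le L$ integers. Let $\Phi$ be any unit vector and $\epsilon=\langle\Phi,(H-E_0)\Phi\rangle/g$. Then, for every $g>0$,*

$$
\operatorname{dist}\Big(\ell^{-2}\langle\Phi,\Delta_B^\dagger\Delta_{B'}\Phi\rangle,\ [0,\infty)\Big)\le C\big(\ell^{1/6}\epsilon^{1/3}+\ell^{-1/3}\big). \tag{1.6}
$$

Here and below, $C$ denotes constants that depend only on a positive lower bound for $g$.

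We use Lieb's spin reflection positivity [15] and the Kubo–Kishi bound [16]. Two recent papers on the Hubbard model contain related ideas. Fauseweh [17] compares a low-energy matrix with its moduli and uses weak measurements of block spins, in order to exclude superconductivity. Mishra and Senthilkumar [18] carry Néel order from finite to infinite scales in two and more space dimensions, using a path representation and local measurements. The new ingredients here are the estimate (4.1) and its combination with the slowly decaying anticommutator of the cut-off fields.

Section 2 rewrites the model on two interlacing lattices, and Section 3 represents its states by matrices. Section 4 compares a low-energy state with a positive one, and Section 5 derives (III). Section 6 carries order from short to long distances. Section 7 establishes short-distance order at strong coupling, and Section 8 completes the proofs of (I) and (II). In the Conclusion we return to Coleman's theorem and the SG model. Auxiliary estimates are derived in two Appendices.

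## 2 The cut-off model on two interlacing lattices

The non-vanishing anticommutators are

$$
\{a(x),a^\dagger(y)\}=\{b(x),b^\dagger(y)\}=s(x-y),\qquad s(x)=\frac{\sin\pi x}{L\sin(\pi x/L)}. \tag{2.1}
$$

The fields at the $L$ integer points $\mathbb T_0$ of the ring form a complete set of canonical lattice fermions. So do the fields at the half-integer points $\mathbb T_1$. In particular $\sum_{y\in\mathbb T_i}s(x-y)^2=1$. For points on different lattices, at distance $r$ on the ring,

$$
\frac1{\pi r}\le|s(x-y)|\le\frac1{2r}. \tag{2.2}
$$

The Fourier components of a fermion bilinear have momenta in $(-2\pi,2\pi)$, so its integral equals its sum over $\mathbb T_0$. Those of $q^2$ have momenta in $(-4\pi,4\pi)$, so its integral equals half its sum over $\mathbb T=\mathbb T_0\cup\mathbb T_1$. Thus, exactly,

$$
\hat H:=\frac{H-E_0}g=\frac{K-E_0}g+\frac12\sum_{x\in\mathbb T}q(x)^2\ \ge0 . \tag{2.3}
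$$

We need four norm estimates. If $f_y$ is a function of $n_a(y)$ with $\|f_y\|\le1$, then

$$
\Big\|\sum_{y\in\mathbb T_i}h(y)f_y\,b(y)\Big\|\le\|h\|_2 . \tag{2.4}
$$

Indeed, the anticommutator of this operator with its adjoint is $\sum|h(y)|^2f_y^\dagger f_y$. The same holds with $a$ and $b$ interchanged.

The commutator of $b(x)$ with the interaction in (2.3) is $\sum_{y\in\mathbb T}s(x-y)(n_a(y)-\frac12)b(y)$. Hence (2.4) gives

$$
\|[\hat H,a(x)]\|,\ \|[\hat H,b(x)]\|\le1+\pi/g . \tag{2.5}
$$

By the Leibniz rule, $\|[\hat H,O(x)]\|\le C$ for each polynomial $O(x)$ in the fields that occurs below.

Finally, for an interval $B\subset\mathbb T_0$ of at most $\ell$ points, Appendix A shows that

$$
\|[S^\alpha_B,[S^\alpha_B,\hat H]]\|\le C\ell,\qquad
\|\Delta_{B+1/2}-\Delta_B\|\le C\sqrt{\ell\ln 2\ell}. \tag{2.6}
$$

## 3 Wave functions as matrices. Reflection positivity

Let $c(x)$ be a single spinless field with the same cut-off. Put $n_x=c^\dagger(x)c(x)$ and $P=\sum_k k\,c_k^\dagger c_k$, and let $\Gamma$ be the fermion parity. On the matrices $W$ over its Fock space, with scalar product $\operatorname{tr}W^\dagger W'$, define

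$$
a(x)W=c(x)W,\qquad b(x)W=\Gamma\,Wc(x). \tag{3.1}
$$

These operators obey the anticommutation relations on a space of dimension $4^L$, so they realize the Fock representation. One finds $q(x)W=[n_x,W]$ and $KW=PW+WP$. Consequently, for a Hermitian matrix $A$,

$$
\hat HW=AW+WA-\sum_{x\in\mathbb T}n_xWn_x . \tag{3.2}
$$

Also $\Delta^\dagger(x)\Delta(y)W=OWO^\dagger$ with $O=c^\dagger(x)c(y)$. Therefore

$$
\langle V,\Delta^\dagger(x)\Delta(y)V\rangle\ge0\quad\text{for every matrix }V\ge0 . \tag{3.3}
$$

Let $W$ be a unit vector with $\epsilon=\langle W,\hat HW\rangle$. Write $W=UV$, with $U$ unitary and $V=(W^\dagger W)^{1/2}$, and put $V'=UVU^\dagger$ and $v=V^{1/2}$. For real $h_x$, expansion of the squares gives

$$
\|(n_x-h_x)W-Wn_x\|^2=\tfrac12\|[n_x,V]\|^2+\tfrac12\|[n_x,V']\|^2+\|v(U^\dagger n_xU-h_x-n_x)v\|^2 .
$$

The kinetic energy of $W$ is the mean of those of $V$ and $V'$. Summing over $x$, we obtain the inequality of [15,16]:

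$$
\Big\langle W,\Big(\hat H-\sum_xh_xq(x)+\tfrac12\sum_xh_x^2\Big)W\Big\rangle\ge\tfrac12\langle V,\hat HV\rangle+\tfrac12\langle V',\hat HV'\rangle\ge0 . \tag{3.4}
$$

At $h=0$ it gives $\langle V,\hat HV\rangle\le2\epsilon$. At $h=\pm\ell^{-1/2}1_B$, with $B\subset\mathbb T$ and $|B|\le\ell$, it gives

$$
\pm q_B\le\sqrt\ell\,(\hat H+1). \tag{3.5}
$$

We also need the pair density $\eta(x)=b(x)a(x)$. Appendix B shows that (3.5) remains true with $q$ replaced by $\eta+\eta^\dagger$ or by $i(\eta^\dagger-\eta)$.

Now let $O$ satisfy $\|O\|+\|[\hat H,O]\|\le C\ell$. Then $(\hat H+1)^\theta O(\hat H+1)^{-\theta}$ has norm at most $C\ell$ for $\theta=0,1$. By the three-lines theorem the same holds for $\theta=\frac12$. Together with (3.5) this gives

$$
|\langle W,XO\,W\rangle|\le C\ell^{3/2}(1+\epsilon),\qquad X=q_B,\ \eta_B,\ \eta_B^\dagger . \tag{3.6}
$$

## 4 Comparison of a low-energy state with its modulus

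We now show that certain products have nearly the same expectation value in $W$ and in $V$. Let

$$
\Xi W=\sum_xn_xWY_x^\dagger,\qquad \Xi'W=\sum_xn_xWY_x'^{\,\dagger}.
$$

Assume that $\|\Xi\|$, $\|\Xi'\|$, $\sum_x\|Y_x\|^2$ and $\sum_x\|Y'_x\|^2$ are at most one. Assume also that $\|[\hat H,\Xi]\|$ and $\|[\hat H,\Xi']\|$ are at most $\kappa$. We claim that, for $0<t\le1$,

$$
|\langle W,\Xi\Xi'W\rangle-\langle V,\Xi\Xi'V\rangle|\le4t\kappa+7\sqrt{\epsilon/t}. \tag{4.1}
$$

Expand $e^{-t\hat H}$ in the last term of (3.2). A history $\nu$ consists of times $0<\tau_1<\dots<\tau_p<t$ and points $x_1,\dots,x_p\in\mathbb T$. The symbol $\int d\nu$ denotes the sum over $p$ and the points, and the integral over the times. Then

$$
e^{-t\hat H}W=\int d\nu\,G_\nu WG_\nu^\dagger,\qquad
G_\nu=e^{-(t-\tau_p)A}n_{x_p}e^{-(\tau_p-\tau_{p-1})A}\cdots n_{x_1}e^{-\tau_1A}. \tag{4.2}
$$

All such series converge absolutely, since the dimension is finite.

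Define $G'_\nu$ as the sum, over pairs $i<j$, of the products obtained from $G_\nu$ by replacing $n_{x_i}$ with $Y'_{x_i}$ and $n_{x_j}$ with $Y_{x_j}$. Resumming the unchanged vertices gives

$$
\mathcal MW:=\int d\nu\,G_\nu WG_\nu'^{\,\dagger}
=\iint\limits_{0<\tau<\tau'<t}d\tau\,d\tau'\;e^{-(t-\tau')\hat H}\,\Xi\,e^{-(\tau'-\tau)\hat H}\,\Xi'\,e^{-\tau\hat H}W . \tag{4.3}
$$

Consider also $\mathcal M'W=\int d\nu\,G'_\nu WG_\nu'^{\,\dagger}$. Here two, three or four vertices are changed, in one, six and six time-ordered patterns respectively. The unchanged vertices resum to contractions $e^{-\tau\hat H}$. Each changed vertex is a map of norm at most one:

- a vertex changed on the right only is $\Xi$ or $\Xi'$;
- a vertex changed on the left only is $W\mapsto(\Xi W^\dagger)^\dagger$ or $W\mapsto(\Xi'W^\dagger)^\dagger$;
- a vertex changed on both sides is a map such as $W\mapsto\sum Y_xWY_x'^{\,\dagger}$, bounded by $\sum\|Y_x\|\|Y_x'\|\le1$.

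It follows that

$$
\|\mathcal M'\|\le\frac{t^2}{2}+6\,\frac{t^3}{3!}+6\,\frac{t^4}{4!}\le2t^2 . \tag{4.4}
$$

Since $W=Uv^2$, cyclicity of the trace gives

$$
\langle W,\mathcal MW\rangle-\langle V,\mathcal MV\rangle=\int d\nu\,\big\langle vG'_\nu v,\ v(U^\dagger G_\nu U-G_\nu)v\big\rangle . \tag{4.5}
$$

For the first factor, $\int d\nu\,\|vG'_\nu v\|^2=\langle V,\mathcal M'V\rangle\le2t^2$. For the second, (4.2) gives

$$
\int d\nu\,\|v(U^\dagger G_\nu U-G_\nu)v\|^2
=\langle V',e^{-t\hat H}V'\rangle+\langle V,e^{-t\hat H}V\rangle-2\langle W,e^{-t\hat H}W\rangle\le2t\epsilon .
$$

By the Schwarz inequality, (4.5) is at most $2t^{3/2}\epsilon^{1/2}$ in modulus.

It remains to remove the time evolution from (4.3). Duhamel's formula gives $\|[e^{-\tau\hat H},\Xi]\|\le\tau\kappa$, and likewise for $\Xi'$. Hence

$$
\|2t^{-2}\mathcal M-\Xi\Xi'e^{-t\hat H}\|\le2t\kappa .
$$

Moreover $\|(1-e^{-t\hat H})W\|\le\sqrt{t\epsilon}$ and $\|(1-e^{-t\hat H})V\|\le\sqrt{2t\epsilon}$. Adding these errors proves (4.1).

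## 5 Rigidity of the chiral phase

In this section we derive (1.6). Its left-hand side is at most one, so we may assume $\epsilon\le1$. By translation invariance we take $B,B'\subset\{0,\dots,\ell-1\}$, and we put $\tilde B=B'+\frac12$.

For $x\in B$ and $y\in\tilde B$, write $s=s(x-y)$. From (2.1) we have $[n_a(x),n_a(y)]=s\,(a^\dagger(x)a(y)-a^\dagger(y)a(x))$, and therefore

$$
\{n_a(x)b(x),\,n_a(y)b^\dagger(y)\}
=s\Big[\Delta^\dagger(x)\Delta(y)+\eta^\dagger(y)\eta(x)+n_a(x)n_a(y)-s\,a^\dagger(x)a(y)\Big]. \tag{5.1}
$$

Thus the product of order parameters at distant points appears in an anticommutator, with the coefficient $s$.

The sharpness of the cut-off enters at this step. The inverse of $s$ is a kernel of rank two and of size at most $\pi\ell$:

$$
\frac1{s(x-y)}=-\cos\pi x\,\sin\pi y\;L\Big[\sin\frac{\pi x}L\cos\frac{\pi y}L-\cos\frac{\pi x}L\sin\frac{\pi y}L\Big]
=\pi\ell^2\sum_{j=1}^2h_j(x)h'_j(y), \tag{5.2}
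$$

with $|h_j|,|h'_j|\le\ell^{-1/2}$. Put

$$
\Xi_j=\sum_{x\in B}h_j(x)n_a(x)b(x),\qquad \Xi'_j=\sum_{y\in\tilde B}h'_j(y)n_a(y)b^\dagger(y).
$$

Then (5.1) and (5.2) give

$$
\pi\ell^2\sum_j\{\Xi_j,\Xi'_j\}=\Delta_B^\dagger\Delta_{\tilde B}+\eta^\dagger_{\tilde B}\eta_B+(n_a)_B(n_a)_{\tilde B}-\sum_{x\in B,\,y\in\tilde B}s(x-y)\,a^\dagger(x)a(y). \tag{5.3}
$$

Each of $\Xi_j,\Xi'_j$ has the form required in Section 4, apart from a left factor $\Gamma$. This factor commutes with $\hat H$ and with the $n_x$, so it cancels in products. The norms are at most one by (2.4), and $\kappa\le C\sqrt\ell$ by (2.5).

Let $W$ represent $\Phi$. We apply (4.1) to both orderings, with $t=(\epsilon/\ell)^{1/3}$, or $t\to0$ if $\epsilon=0$. The expectation values of (5.3) in $W$ and $V$ then differ by at most $C\ell^2\,\ell^{1/6}\epsilon^{1/3}$.

We now remove the last three terms of (5.3). The last one has norm at most $\ell$, by (2.4). The term containing $\eta$ contributes $O(\ell^{3/2})$ in either state, by (3.6).

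For the remaining term write $(n_a)_B=q_B+r_B$, where $r=1-n_b$ acts by right multiplication. Then

$$
(n_a)_B(n_a)_{\tilde B}=q_B(n_a)_{\tilde B}+r_Bq_{\tilde B}+r_Br_{\tilde B}.
$$

The first two products contribute $O(\ell^{3/2})$, by (3.6) and its complex conjugate. The third is a right multiplication. It has the same expectation value in $W$ and $V$, because $W^\dagger W=V^2$. We have obtained

$$
\ell^{-2}\big|\langle W,\Delta_B^\dagger\Delta_{\tilde B}W\rangle-\langle V,\Delta_B^\dagger\Delta_{\tilde B}V\rangle\big|\le C\big(\ell^{1/6}\epsilon^{1/3}+\ell^{-1/2}\big). \tag{5.4}
$$

The expectation value in $V$ is non-negative by (3.3). By (2.6), replacing $\tilde B$ with $B'$ costs at most $C\sqrt{\ln(2\ell)/\ell}\le C\ell^{-1/3}$. This proves (III).

## 6 From short to long distances

Let an interval $I\subset\mathbb T_0$ of $\ell$ points be split into adjacent intervals $B$ and $B'$. We show that every ground state $\Psi$ satisfies

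$$
\big\langle\Psi,\big(|S^1_B|+|S^1_{B'}|-|S^1_I|\big)\Psi\big\rangle\le C\ell^{19/20}. \tag{6.1}
$$

The idea is to measure the order parameters of the two halves with finite precision. This costs little energy, so (III) applies to the resulting states.

Let $(Z_1,Z_2,Z_3,Z_4)=\ell^{-1}(S^1_B,S^1_{B'},S^2_B,S^2_{B'})$. These operators have norm at most $\frac12$ and commutators of norm at most $1/\ell$. Also $[Z_1,Z_2]=0$. With $w=\ell^{-1/10}$ define

$$
F_j(u)=(2\pi w^2)^{-1/4}e^{-(Z_j-u)^2/4w^2},\qquad \Phi_z=F_4(z_4)F_3(z_3)F_2(z_2)F_1(z_1)\Psi .
$$

Then $\|\Phi_z\|^2$ is a probability density on $\mathbb R^4$. We denote its mean by $\mathbb E$.

The map $\mathcal D_j(O)=\int du\,F_j(u)OF_j(u)$ is the average of $e^{i\xi Z_j}Oe^{-i\xi Z_j}$ over a centred Gaussian $\xi$ of variance $1/4w^2$. It is therefore a contraction, and Taylor's formula gives

$$
\|\mathcal D_j(O)-O\|\le\frac1{8w^2}\|[Z_j,[Z_j,O]]\| . \tag{6.2}
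$$

Let $\epsilon(z)$ be the expectation value of $\hat H$ in the normalized state $\Phi_z$. From (6.2) and (2.6),

$$
\mathbb E\,\epsilon(z)=\langle\Psi,\mathcal D_1\mathcal D_2\mathcal D_3\mathcal D_4(\hat H)\Psi\rangle\le\frac C{w^2\ell}=C\ell^{-4/5}. \tag{6.3}
$$

Next, $\int du\,F_j(u)(Z_j-u)^2F_j(u)=w^2$. By (6.2), the later measurements change $(Z_j-z_j)^2$ by at most $C(1+|z_j|)/(w^2\ell)$ in norm. Hence

$$
\int dz\,\|(Z_j-z_j)\Phi_z\|^2\le Cw^2 . \tag{6.4}
$$

Put $\zeta=z_1-iz_3$ and $\zeta'=z_2-iz_4$. By (6.4) and the Schwarz inequality, the expectation value of $\ell^{-2}\Delta_B^\dagger\Delta_{B'}$ in the normalized $\Phi_z$ differs from $\bar\zeta\zeta'$ by at most $Cw$ in the mean. Now (1.6), (6.3) and Jensen's inequality give

$$
\mathbb E\operatorname{dist}(\bar\zeta\zeta',[0,\infty))\le C\big(w+\ell^{1/6}\ell^{-4/15}+\ell^{-1/3}\big)\le C\ell^{-1/10}. \tag{6.5}
$$

Since $2z_1z_2=\operatorname{Re}\bar\zeta\zeta'+\operatorname{Re}\zeta\zeta'$, we have

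$$
-2z_1z_2\le|\bar\zeta\zeta'|-\operatorname{Re}\bar\zeta\zeta'\le2\operatorname{dist}(\bar\zeta\zeta',[0,\infty)).
$$

Also $|z_1|+|z_2|-|z_1+z_2|\le2\sqrt{\max(0,-z_1z_2)}$. The mean of the left-hand side is therefore at most $C\ell^{-1/20}$. The law of $(z_1,z_2)$ is the joint spectral law of $(Z_1,Z_2)$ in $\Psi$, convolved with Gaussians of width $w$. This proves (6.1).

Now let $\omega$ be a translation-invariant mixture of ground states, and put

$$
\mu_\ell=\ell^{-1}\omega\big(|S^1_{\{1,\dots,\ell\}}|\big).
$$

Cover the ring by intervals of $\ell$ points, discarding fewer than $\ell$ points. Merge neighbouring intervals in pairs, from left to right, and repeat until one interval remains.

In round $j$ the merged intervals are disjoint and have length at least $2^{j-1}\ell$. By (6.1), the total loss in that round is at most $CL(2^{j-1}\ell)^{-1/20}$. These losses form a convergent geometric series, and we obtain

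$$
\mu_L\ge\mu_\ell-C\ell^{-1/20}-\ell/L . \tag{6.6}
$$

Thus, at any $g>0$, sufficient order on one finite scale implies order on all scales. The constant in (6.6) is uniform for $g\ge1$.

## 7 The ground state at strong coupling and the BCS wave function

In this section $g$ and $L$ tend to infinity in any manner. The state $\omega$ is a mixture of ground states invariant under all translations of the ring. We show that, for fixed distinct integers $x,y$,

$$
\omega\big(S^1(x)S^1(y)+S^2(x)S^2(y)\big)\to\tfrac14 . \tag{7.1}
$$

### 7.1 Upper and lower bounds on the energy

As a trial state we take the BCS vacuum with mass $M=g$. Let $E_k=\sqrt{k^2+g^2}$, and let a bar denote the average over $k$. Wick's theorem gives

$$
\frac{E_0}L\le-\overline{k^2/E_k}+\frac g2\Big(1-\big(\,\overline{g/E_k}\,\big)^2\Big)=-\frac{\pi^2}{6g}\,(1+o(1)). \tag{7.2}
$$

For the lower bound put $d=\omega(q(x)^2)$, so that $E_0=\omega(K)+gLd$. The inequality (3.4) with an arbitrarily small constant $h$ forces $\omega(q)=0$. A site is therefore doubly occupied with probability $d/2$ and empty with probability $d/2$.

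With $\psi_+=a$ and $\psi_-=b$, the kinetic energy on $\mathbb T_0$ is

$$
K=\sum_{\sigma=\pm}\sum_{x\ne y}\sigma T_{xy}\psi^\dagger_\sigma(x)\psi_\sigma(y),\qquad \|T\|\le\pi,\qquad |T_{xy}|=\frac{\pi}{L\,|\sin(\pi(x-y)/L)|}.
$$

Split $\psi_\sigma=\psi^d_\sigma+\psi^e_\sigma$, where $\psi^d_\sigma=\psi_\sigma n_{-\sigma}$ and $\psi^e_\sigma=\psi_\sigma(1-n_{-\sigma})$. We have $\psi_\sigma^{d\dagger}\psi^d_\sigma=n_an_b$ and $\psi^e_\sigma\psi_\sigma^{e\dagger}=(1-n_a)(1-n_b)$. After anticommuting the two factors in the $ee$ term, $\|T\|\le\pi$ bounds the $dd$ and $ee$ parts of $\omega(K)$ together by $2\pi Ld$.

The mixed part is $\sum_x(X_x+X_x^\dagger)$, where

$$
X_x=\sum_\sigma\sigma\,\psi^{d\dagger}_\sigma(x)\sum_yT_{xy}\psi^e_\sigma(y)=n_a(x)n_b(x)X_x .
$$

Put $\chi=\omega(X_0^\dagger X_0)$, which is at most $4\pi^2$ by (2.4). The Schwarz inequality gives $|\omega(X_x)|\le\sqrt{\chi d/2}$. For $g>2\pi$ it follows that

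$$
\frac{E_0}L\ge(g-2\pi)d-\sqrt{2\chi d}\ge-\frac{\chi}{2(g-2\pi)} . \tag{7.3}
$$

Comparing (7.2) with (7.3), we find

$$
d\to0,\qquad\liminf\chi\ge\pi^2/3 . \tag{7.4}
$$

### 7.2 Alignment of the spins

By (7.4), any fixed finite set of sites is singly occupied with probability tending to one. Each site then carries a spin $\frac12$. We first show that these spins are parallel, by the mechanism of flat-band ferromagnetism [19].

For distinct $x,x'\in\mathbb T_0$ and $y\in\mathbb T_1$, the relations (2.1) give

$$
[q(x),[q(x'),q(y)]]=-s(x-y)s(x'-y)\,J,\qquad J=\sum_\sigma\psi_\sigma^\dagger(x)\psi_\sigma(x')+\text{h.c.}
$$

The left-hand side consists of four products, each ending in a factor $q$, and $\|q\|=1$. With $y=x+\frac12$, (2.2) and (7.4) imply $\omega(J^2)\to0$.

On singly occupied sites $J^2=4\mathsf P^s$, where $\mathsf P^s=\frac14-\mathbf S(x)\cdot\mathbf S(x')$ projects on the singlet. Thus all singlet probabilities tend to zero, and every limiting spin state is symmetric under permutations of sites.

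Along a subsequence, therefore, $\omega(S^3(x)S^3(y))$ tends to a number $z$ independent of $x\ne y$. We have $z\ge0$, because $\omega((S^3_B)^2)\ge0$ for arbitrarily large $B$.

It remains to find $z$. By (2.4), the terms of $X_0$ with $|y|>r$ have total norm $O(r^{-1/2})$. On singly occupied states the other terms give mutually orthogonal vectors, since they leave different sites $y$ empty. Their squared norms are the expectation values of $2|T_{0y}|^2\mathsf P^t$. Here $\mathsf P^t$ projects on the triplet of the sites $0,y$ with total $S^3=0$, so that

$$
2\mathsf P^t=1-4S^3(0)S^3(y)-2\mathsf P^s .
$$

Since $|T_{0y}|\to1/|y|$, we get $\chi\to\frac{\pi^2}3(1-4z)$. By (7.4), $z=0$ along every such subsequence. Together with $\omega(\mathsf P^s)\to0$, this proves (7.1).

## 8 Long-range order and the fermion condensate

For an interval $I\subset\mathbb T_0$ of $\ell$ points let $\varrho_\ell=\ell^{-1}(\Delta_I^\dagger\Delta_I)^{1/2}$. The spin algebra gives $\varrho_\ell\le\frac12(1+1/\ell)$.

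For a chirally invariant state $\omega$ and a continuous function $f$,

$$
\omega\big(f(S^1_I/\ell)\big)=\int_0^{2\pi}\frac{d\vartheta}{2\pi}\,\omega\big(f(\varrho_\ell\cos\vartheta)\big)+o(1)\qquad(\ell\to\infty), \tag{8.1}
$$

uniformly in $\omega$ and $L$. To see this for a power, expand $(\Delta_I+\Delta_I^\dagger)^n$. Only words with equal numbers of $\Delta_I$ and $\Delta_I^\dagger$ contribute, and they can be reordered using $\|[\Delta_I^\dagger,\Delta_I]\|\le\ell$. The Weierstrass theorem extends the formula to continuous $f$. In particular $\mu_\ell=\frac2\pi\omega(\varrho_\ell)+o(1)$.

**Derivation of (I).** Take any sequence of ground states with $g,L\to\infty$, and average each over translations and chiral rotations. This does not change the quantity in (1.4), which equals $4\omega(\varrho_L^2)$.

For fixed $\ell$, (7.1) gives $\liminf\omega(\varrho_\ell^2)\ge\frac14(1-1/\ell)$. The upper bound on $\varrho_\ell$ then implies

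$$
\liminf\omega(\varrho_\ell)\ge\frac12\,\frac{\ell-1}{\ell+1}.
$$

Insert this into (6.6) by means of (8.1), and then let $\ell\to\infty$. The result is $\liminf\mu_L\ge1/\pi$. A second use of (8.1) gives $\liminf\omega(\varrho_L)\ge\frac12$, and hence $4\omega(\varrho_L^2)\to1$. Since the sequence was arbitrary, $\Sigma(g)\to1$.

**Derivation of (II).** We use a trial state in the manner of Koma and Tasaki [20]. Fix $g$ and $m$. Let $\omega$ be a chirally invariant mixture of ground states of $H$, and put $Z=S^1_{\mathbb T_0}/L$.

Every sequence $L\to\infty$ has a subsequence along which the law of $\varrho_L$ converges. By (8.1), the law of $Z$ then converges to that of $\varrho\cos\vartheta$, where $\vartheta$ is independent and uniform and $\varrho^2$ has mean at least $\Sigma^2/4$. The support of this law contains a point not exceeding $-\Sigma/2$.

Given $\delta>0$, we can therefore choose a real polynomial $p$ such that

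$$
\omega(p(Z)^2)\to1,\qquad\lim\omega(Z\,p(Z)^2)\le-\Sigma/2+\delta .
$$

By (2.5), $\|[H,p(Z)]\|$ is bounded uniformly in $L$. The normalized state proportional to $\omega(p(Z)\,\cdot\,p(Z))$ thus has $H$-energy $E_0+O(1)$.

Let $E(m)$ be the ground-state energy with the mass term. Using $H\ge E_0$ and the variational principle,

$$
mL\,\langle\bar\psi\psi\rangle\le E(m)-E_0\le mL\,(-\Sigma+2\delta+o(1))+O(1).
$$

Divide by $mL$, and let $L\to\infty$ and then $\delta\to0$. This gives the upper bound in (1.5). The lower bound follows from $\|\bar\psi\psi(x)\|=1$.

## 9 Conclusion

We have proved that the massless Thirring model with a sharp momentum cut-off has a chirally broken phase for all $g\ge g_0$. The result concerns the exact ground states in infinite volume and requires no infrared regularization. The BCS condensate of Faber and Ivanov becomes exact as $g\to\infty$.

There is no conflict with Coleman's theorem [3], which assumes locality and Lorentz invariance. The cut-off fields have an anticommutator that decays only as $1/|x-y|$, and this tail drives the argument through (5.1) and (5.2).

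The same tail changes the bosonization. Suppose the left-hand side of (1.6) is at least a fixed $\delta>0$. For large $\ell$ the state then has excitation energy at least $g\,\delta^3/(C\sqrt\ell)$. For the massless scalar field underlying the SG model, such a twist costs $O(1/\beta^2\ell)$, and the correlations of $e^{i\beta\vartheta}$ decay as $|x|^{-\beta^2/2\pi}$.

No finite $\beta$, including the value proposed in [6], therefore describes the long-distance behaviour for $g\ge g_0$. What survives of that bosonization is the size of the potential term: the vacuum energy density is lowered linearly in $m$, by the condensate.

Several questions remain open. Our proof gives no numerical value for $g_0$ and no lower bound on the fermion mass. It does not establish order at weak coupling, where [6] also claims it. There we have only the criterion (6.6). Finally, the condensate is proportional to $\Lambda$ at fixed $g$, as in [6], and we make no claim about a Lorentz-invariant continuum limit.

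## Appendix A. The estimates (2.6)

Let $\Pi_B$ be the one-particle projection onto the sites of $B$. We use the fact that the norm of a second-quantized one-particle operator is at most the trace norm of that operator.

The double commutator of $S_B^\alpha$ with $K$ is such an operator. Its trace norm is at most $C\ell$, since $\Pi_B$ has rank at most $\ell$ and $\|T\|\le\pi$. The interaction on $\mathbb T_0$ commutes with $S^\alpha_B$. Up to a constant and the total fermion number, the interaction on $\mathbb T_1$ is $\sum_y a^\dagger(y)b^\dagger(y)b(y)a(y)$.

A commutator with $S_B^\alpha$ replaces a field at $y$ by $\frac12\sum_{x\in B}s(x-y)$ times a field at $x$, up to a phase. The double commutator contains two kinds of terms.

If two different fields are replaced, the norm is at most

$$
\tfrac14\sum_{y\in\mathbb T_1}\sum_{x\in B}s(x-y)^2\le\ell/4 .
$$

If one field is replaced twice, we obtain

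$$
\tfrac14\sum_{x\in B}a^\dagger(x)\sum_{y\in\mathbb T_1}s(x-y)\,n_b(y)a(y),
$$

or its adjoint, or one of these with $a$ and $b$ interchanged. By (2.4) its norm is at most $\ell/4$. There are sixteen terms in all, which proves the first estimate.

For the second estimate, $\Pi_{B+1/2}-\Pi_B$ has rank at most $2\ell$. By (2.2), its squared Hilbert–Schmidt norm is

$$
2\sum_{x\in B}\ \sum_{y\in\mathbb T_1\setminus(B+1/2)}s(x-y)^2\le C\ln2\ell .
$$

Its trace norm is therefore at most $C\sqrt{\ell\ln2\ell}$.

## Appendix B. The bound on the pair density

We use a second matrix representation, in the spirit of Majorana reflection positivity [21]. Write $a=\frac12(\xi_1+i\xi_2)$ and $b=\frac12(\xi_3+i\xi_4)$, with Hermitian fields $\xi_j$. With $P_j=\frac14\int\xi_j(-i\partial_x)\xi_j\,dx$ we have

$$
q=\tfrac i2(\xi_1\xi_2+\xi_3\xi_4),\qquad K=P_1+P_2-P_3-P_4 .
$$

Relabel $(\tilde\xi_1,\tilde\xi_2,\tilde\xi_3,\tilde\xi_4)=(\xi_1,\xi_3,\xi_4,\xi_2)$. The corresponding fields $\tilde a,\tilde b$ again satisfy (2.1), and

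$$
\tilde q=i(\eta^\dagger-\eta),\qquad\tilde q^2=q^2,\qquad K=(\tilde P_1-\tilde P_3)-(\tilde P_2-\tilde P_4).
$$

Represent $\tilde a,\tilde b$ by (3.1). Then $\tilde P_1$ and $\tilde P_2$ are left multiplications by Hermitian matrices $p_1$ and $p_2$. The operators $\tilde P_3$ and $\tilde P_4$ are right multiplications by $-p_1$ and $-p_2$. The signs arise because right multiplication reverses the order of factors and $-i\partial_x$ has an antisymmetric kernel.

Hence $KW=(p_1-p_2)W+W(p_1-p_2)$. The derivation of (3.4) used only that $P$ is Hermitian, so (3.5) holds for $\tilde q=i(\eta^\dagger-\eta)$. A global phase rotation of $\psi$ leaves $H$ invariant and turns this operator into $\eta+\eta^\dagger$.
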